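\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\qedsymbol}{$\blacksquare$}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coron}[theo]{Corollary}

\title{Entropy numbers of convex hulls in Banach spaces of type $p$:
a short proof of the Lorentz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a precompact set in a Banach space of type $p$, $1<p\le2$, whose
dyadic entropy numbers lie in a Lorentz space $l_{r,s}$. For $r\ne p'$, Carl,
Hinrichs and Rudolph found the optimal Lorentz estimates for the entropy numbers
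of the absolutely convex hull of $A$. They deduced them from two inequalities of
Steinwart. We give a short proof, including optimality, that starts from the
definition of type and uses no earlier entropy estimate. A single application of
Maurey's sampling argument, with sample sizes adapted to the entropy numbers of
$A$, yields one explicit inequality. The cases $r<p'$ and $r>p'$ both follow from
it by summing a geometrically decaying series. For $r=p'$, H\"older's inequality
gives the estimate that Carl, Hinrichs and Rudolph conjectured.
\end{abstract}

\section{Introduction}

Let $X\neq\{0\}$ be a real or complex Banach space with closed unit ball $B_X$,
and let $A\subset X$ be non-empty and bounded. We write $\e_n(A)$ for the infimum
of all $\e>0$ for which $n$ translates of $\e B_X$ suffice to cover $A$. These are
the \textit{entropy numbers} of $A$, and
$$ e_n(A):=\e_{2^{n-1}}(A),\qquad n\in\N, $$
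are its \textit{dyadic entropy numbers}. None of them exceeds
$\|A\|:=\sup_{x\in A}\|x\|$.

Their decay will be measured in the \textit{generalized Lorentz sequence spaces}
$l_{r,s,\alpha}$, where $0<r<\infty$, $0<s\le\infty$ and $\alpha\in\R$. A
non-increasing sequence $\xi=(\xi_n)_{n\ge1}$ of non-negative numbers lies in
$l_{r,s,\alpha}$ when
$$ \|\xi\|_{r,s,\alpha}:=
\Big\|\Big((\log(n+1))^{-\alpha}\,n^{1/r-1/s}\,\xi_n\Big)_{n\ge1}\Big\|_s $$
is finite. Here $\|\cdot\|_s$ is the quasi-norm of $l_s$ and $1/\infty=0$. We
abbreviate $l_{r,s,0}$ to $l_{r,s}$, and finite sequences are continued by zeros.

Passing from $A$ to its absolutely convex hull $\aco(A)$ preserves
precompactness, but it may slow down the decay of the entropy numbers
considerably. How much is lost depends on the geometry of $X$ (cf.\ e.g.\
\cite{BP90,CE03,CHP13,CKP99,CGY17,CrSt02,D87,G01,G04,St00,St04}). For spaces of
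type $p$, Carl, Hinrichs and Rudolph \cite{CHR12} determined the loss in the
Lorentz scale, apart from one critical value of $r$. The purpose of this paper is
a simpler and self-contained proof of their two main theorems. Section
\ref{secRes} states the results and compares the argument with earlier work.
Section \ref{secTools} contains three elementary lemmas, and Section
\ref{secProofs} the proofs.

We fix some further notation. Let $1<p\le2$ and $1/p+1/p'=1$. The space $X$ has
\textit{type $p$} if, for some constant $\tau$ and independent uniformly
distributed signs $r_i$, every finite family $(x_i)$ in $X$ satisfies
\begin{equation}\label{type}
\E\Big\|\sum_i r_ix_i\Big\|\le\tau\Big(\sum_i\|x_i\|^p\Big)^{1/p}.
\end{equation}
The least such $\tau$ is denoted by $\tau_p(X)$ and is at least $1$. All
logarithms are to the base two, and $|D|$ is the cardinality of a set $D$. We
write $a\preccurlyeq b$ if $a\le cb$ with $c$ independent of the running index,
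and $a\sim b$ if $a\preccurlyeq b\preccurlyeq a$.

\section{Lorentz estimates for absolutely convex hulls}\label{secRes}

Throughout, $X$ is a Banach space of type $p$, $1<p\le2$. We begin with fast
decay, that is, $(e_n(A))_n\in l_{r,s}$ with $r<p'$. Carl, Kyrezi and Pajor
\cite[Proposition 6.2]{CKP99} treated $s=\infty$, and Steinwart
\cite[Theorem 1.3]{St04} treated $1/s=1/r-1/p'$. The result for all finite $s$ is
\cite[Theorem 2.1]{CHR12}. Our proof covers all these cases at once.

\begin{theo}\label{fast}{\em\cite{CHR12}}
Let $0<r<p'$, $0<s\le\infty$ and $\alpha=\frac1s+\frac1{p'}-\frac1r$. If
$A\subset X$ is precompact and $(e_n(A))_n\in l_{r,s}$, then
$$ (e_n(\aco(A)))_n\in l_{p',s,\alpha}. $$
The exponent $\alpha$ cannot be lowered: for each $\beta<\alpha$, some precompact
set $A\subset l_p$ satisfies $(e_n(A))_n\in l_{r,s}$ but
$(e_n(\aco(A)))_n\notin l_{p',s,\beta}$.
\end{theo}

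The proof in \cite{CHR12} starts from Steinwart's inequality
\cite[Theorem 1.1]{St04}. That inequality combines the sharp estimate for sets
with polynomially decaying $\e_n(A)$ with a double sum depending on a free
sequence of net sizes. The sequence is then tuned to $r$, and a lengthy summation
follows. We use instead the inequality below, which has no free parameters and is
proved directly from \eqref{type}.

\begin{theo}\label{key}
Let $A\subset X$ be non-empty and bounded, let $n\ge2$ be an integer and put
$l=l(n):=\lfloor\log n\rfloor-1$. Then
$$ 2^{n/p'}e_{2^{n+4}}(\aco(A))\le
10\,\tau_p(X)\Big(2^{-n/p'}\|A\|+\sum_{k=l}^{n}2^{k/p'}e_{2^k}(A)\Big). $$
\end{theo}

In Hilbert spaces, inequalities of this kind are known from
\cite{CKP99,CE03,G04}. The ingredients of our proof also have a history.
Approximating a convex combination by a random average is Maurey's method
\cite{Pi81}. Splitting a convex hull along a chain of nets is standard (cf.\
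\cite{BP90,CKP99}), and nets with about $2^{2^k}$ points are the usual choice in
Talagrand's work \cite{Ta05}. The closest predecessors are \cite{CrSt02} and
\cite{St04}, to which we owe the idea of letting the errors of the different
levels add up in the $l_p$ sense.

The simplification comes from two choices. First, the logarithm of the number of
covering balls, which is of order $2^n$, is shared among the levels in proportion
to the numbers $2^{k/p'}e_{2^k}(A)$. This is the type $p$ form of the allocation
rule in multilevel Monte Carlo methods \cite{Gi08}, and it turns the error into a
plain sum. Second, the chain starts at a net with at most $2^{n/2}$ points. So few
points have few averages, even if the number of samples is very large. The first
level therefore causes a negligible error, and no result on polynomial decay is
needed.

Next we turn to slow decay, $r>p'$, where $A$ and $\aco(A)$ behave alike. For
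$s=\infty$ and $\alpha=0$ this goes back to \cite[Proposition 6.4]{CKP99} and, as
a finite inequality, to \cite[Theorem 4]{St00}. The general statement is
\cite[Theorem 2.4]{CHR12}, where it is derived from the latter result and two
Hardy-type inequalities. Here it is a second consequence of Theorem \ref{key}.

\begin{theo}\label{slow}{\em\cite{CHR12}}
Let $p'<r<\infty$, $0<s\le\infty$ and $\alpha\in\R$. Suppose that $A\subset X$ is
precompact and has at least two points, and put $c_A:=\|A\|/\e_1(A)$. Then, for
every $N\in\N$,
$$ \big\|(e_n(\aco(A)))_{n\le N}\big\|_{r,s,\alpha}\le
c\,\tau_p(X)\,c_A\,\big\|(e_n(A))_{n\le N}\big\|_{r,s,\alpha} $$
with $c=c(p,r,s,\alpha)$. In particular, $l_{r,s,\alpha}$ contains either both or
neither of the sequences $(e_n(A))_n$ and $(e_n(\aco(A)))_n$.
\end{theo}

There remains the critical value $r=p'$. Part (i) of the next statement was
conjectured for $s<\infty$ in \cite[Section 2]{CHR12}. Part (ii) is due to
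Creutzig and Steinwart \cite{CrSt02} for $\gamma<1$, while $\gamma\ge1$ is listed
as open in \cite[Section 2]{CHR12}.

\begin{coron}\label{crit}
Let $A\subset X$ be precompact.
\begin{enumerate}
\item[(i)] If $0<s\le\infty$ and $(e_n(A))_n\in l_{p',s}$, then
$(e_n(\aco(A)))_n\in l_{p',\infty,\beta}$ for $\beta=\max\{0,1-1/s\}$.
\item[(ii)] If $e_n(A)\preccurlyeq n^{-1/p'}(\log(n+1))^{-\gamma}$, then
$$ n^{1/p'}e_n(\aco(A))\preccurlyeq
\begin{cases}
(\log(n+1))^{1-\gamma}, & \gamma<1,\\
\log\log(n+3), & \gamma=1,\\
(\log\log(n+3))^{1-\gamma}, & \gamma>1.
\end{cases} $$
\end{enumerate}
\end{coron}

For Hilbert spaces both parts are known \cite{CE03,CHP13}, and (ii) is sharp
\cite{G01,CrSt02,G14}. We record the corollary as a by-product and claim no
priority for it, since we have not compared it with the journal version of
\cite{CHR12} or with the estimates for $l_q$-hulls in \cite{CGY17}.

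\section{Elementary tools}\label{secTools}

We need two standard facts about sequences. The first is the triangle inequality
in $l_s$: if $t=\min\{1,s\}$, then non-negative sequences $v^{(j)}$ satisfy
\begin{equation}\label{tri}
\Big\|\sum_j v^{(j)}\Big\|_s^t\le\sum_j\big\|v^{(j)}\big\|_s^t .
\end{equation}
The second is Cauchy condensation.

\begin{lemma}\label{cond}
Every non-increasing sequence $\xi$ of non-negative numbers satisfies
$$ \|\xi\|_{r,s,\alpha}\sim
\big\|\big((k+1)^{-\alpha}\,2^{k/r}\,\xi_{2^k}\big)_{k\ge0}\big\|_s $$
with constants depending only on $r$, $s$ and $\alpha$.
\end{lemma}

\begin{proof}
For $2^{k-1}<n<2^{k+1}$, the weight $(\log(n+1))^{-\alpha}n^{1/r-1/s}$ is
comparable to $(k+1)^{-\alpha}2^{k/r-k/s}$. For the upper estimate, split $\N$
into the blocks $2^k\le n<2^{k+1}$, on which $\xi_n\le\xi_{2^k}$. For the lower
estimate, use the blocks $2^{k-1}<n\le2^k$, on which $\xi_n\ge\xi_{2^k}$. In both
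cases the $k$-th block has between $2^{k-1}$ and $2^k$ elements.
\end{proof}

The next lemma is Maurey's argument, applied to several sets at the same time. It
is the only place where the type of $X$ is used.

\begin{lemma}\label{maurey}
Let $(D_k)$ be a finite family of non-empty finite subsets of $X$ and let
$m_k\in\N$. Then the Minkowski sum $\sum_k\aco(D_k)$ can be covered by at most
$$ \prod_k\min\big\{(4|D_k|)^{m_k},\,(m_k+1)^{4|D_k|}\big\} $$
closed balls of radius $3\,\tau_p(X)\big(\sum_k\|D_k\|^p\,m_k^{1-p}\big)^{1/p}$.
\end{lemma}

\begin{proof}
Put $\Omega=\{\pm1\}$ for real and $\Omega=\{\pm1\pm\mathrm i\}$ for complex
scalars. Since $\conv(\Omega)$ contains all scalars of modulus at most one, we
have $\aco(D_k)\subset\conv(\Omega D_k)$.

Let $y=\sum_ky_k$ with $y_k\in\aco(D_k)$. By the above inclusion there are
independent random vectors $Z_{k,j}$, $1\le j\le m_k$, with values in
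$\Omega D_k$ and mean $y_k$. Then
$$ W:=\sum_k\frac1{m_k}\sum_{j=1}^{m_k}Z_{k,j} $$
has mean $y$. Let $W'$ be formed from an independent copy $(Z'_{k,j})$ of this
family. The differences $Z_{k,j}-Z'_{k,j}$ are independent and symmetric, so
multiplying them by independent random signs $r_{k,j}$ does not change their joint
law. Their norms are at most $2\sqrt2\,\|D_k\|\le3\|D_k\|$. Jensen's inequality
and \eqref{type} give
\begin{align*}
\E\|W-y\|\le\E\|W-W'\|
&=\E\Big\|\sum_{k,j}r_{k,j}\frac{Z_{k,j}-Z'_{k,j}}{m_k}\Big\|\\
&\le3\,\tau_p(X)\Big(\sum_k\|D_k\|^p\,m_k^{1-p}\Big)^{1/p}.
\end{align*}
Hence some value of $W$ lies within this distance of $y$. We may therefore take as
centers all sums $\sum_k z_k$ in which $z_k$ is an average of $m_k$ points of
$\Omega D_k$, repetitions allowed. Such an average is determined by the list of
these points, and also by the multiplicities with which the at most $4|D_k|$
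elements of $\Omega D_k$ occur. This gives the two bounds in the minimum.
\end{proof}

For optimality we use diagonal sets, as in \cite{CKP99,CHR12}. In place of
Sch\"utt's theorem \cite{Sch84}, a count of Gilbert--Varshamov type is enough
(cf.\ \cite{Ku01} for a similar argument).

\begin{lemma}\label{lower}
Let $\sigma_1\ge\sigma_2\ge\dots>0$ and $A=\{\sigma_ju_j:j\in\N\}\subset l_p$,
where $(u_j)$ is the unit vector basis. Then, for $n\in\N$,
$$ \e_n(A)\le\sigma_n\qquad\text{and}\qquad
2^{n/p'}e_{2^n}(\aco(A))\ge\tfrac14\,n^{1/p'}\,\sigma_{2^{3n+2}}. $$
\end{lemma}

\begin{proof}
For the first estimate take the centers $0$ and $\sigma_ju_j$, $j<n$.

For the second put $m=\lceil2^n/n\rceil$, $M=4^{n+1}$ and $\sigma=\sigma_{mM}$.
The set $\aco(A)$ contains the $M^m$ points
$$ x_f=\frac\sigma m\sum_{i=1}^m u_{(i-1)M+f(i)},\qquad f\in\{1,\dots,M\}^m. $$
If $f$ and $g$ differ in at least $m/2$ places, then
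$\|x_f-x_g\|\ge\sigma m^{-1/p'}$. For fixed $f$, at most $2^mM^{m/2}$ tuples $g$
differ from $f$ in fewer places, as one sees by choosing first the places and then
the entries. So a ball of radius less than $\frac12\sigma m^{-1/p'}$ contains at
most $2^mM^{m/2}$ of the points, and at least $(\sqrt M/2)^m=2^{nm}\ge2^{2^n}$
such balls are needed to cover them. Thus
$e_{2^n}(\aco(A))\ge\frac12\sigma m^{-1/p'}$. It remains to note that
$m\le2^{n+1}/n$ and $mM\le2^{3n+2}$.
\end{proof}

\section{Proofs of the theorems}\label{secProofs}

In this section we write $\tau=\tau_p(X)$.

\begin{proof}[Proof of Theorem \ref{key}]
Note that $0\le l<n$ and $2^l\le n/2$. Fix $\delta>0$ and put
$$ \eta_k=e_{2^k}(A)+\delta,\qquad S=\sum_{k=l}^n2^{k/p'}\eta_k . $$
For $l\le k\le n$ choose a map $\pi_k:A\to X$ with at most $2^{2^k-1}$ values such
that $\|x-\pi_k(x)\|\le\eta_k$ for all $x\in A$. Define
$$ D=\pi_l(A),\qquad D_k=\{\pi_{k+1}(x)-\pi_k(x):x\in A\},\quad l\le k<n. $$
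These sets satisfy
$$ 4|D|\le2\cdot2^{n/2},\quad\|D\|\le\|A\|+\eta_l,\qquad
4|D_k|\le2^{3\cdot2^k},\quad\|D_k\|\le2\eta_k . $$
Moreover,
\begin{equation}\label{chain}
\aco(A)\subset\aco(D)+\sum_{k=l}^{n-1}\aco(D_k)+\eta_nB_X ,
\end{equation}
because the right hand side is absolutely convex and, by telescoping, contains
$A$. We apply Lemma \ref{maurey} with the sample size $4^n$ for $D$ and
$$ m_k=\big\lceil2^{n-k/p}\,\eta_k/S\big\rceil $$
for $D_k$. This choice gives both
\begin{equation}\label{cost}
\sum_{k=l}^{n-1}2^km_k\le
\frac{2^n}S\sum_{k=l}^{n-1}2^{k/p'}\eta_k+\sum_{k=l}^{n-1}2^k\le2^{n+1}
\end{equation}
and
\begin{equation}\label{error}
\sum_{k=l}^{n-1}\eta_k^p\,m_k^{1-p}\le
\Big(\frac S{2^n}\Big)^{p-1}\sum_{k=l}^{n-1}2^{k/p'}\eta_k
\le\big(2^{-n/p'}S\big)^p .
\end{equation}
To count the balls, use the second term of the minimum for $D$ and the first term
for each $D_k$. By \eqref{cost} and $\log(4^n+1)\le2n+1\le3\cdot2^{n/2}$, the
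logarithm of their number is at most
$$ 2\cdot2^{n/2}\log(4^n+1)+3\sum_{k=l}^{n-1}2^km_k\le12\cdot2^n\le2^{n+4}-1 . $$
Therefore \eqref{chain} and \eqref{error} yield
$$ e_{2^{n+4}}(\aco(A))\le
3\tau\Big(4^{-n/p'}(\|A\|+\eta_l)+2\cdot2^{-n/p'}S\Big)+\eta_n . $$
Since $\eta_l\le S$, $\eta_n\le2^{-n/p'}S$ and $\tau\ge1$, the right hand side is
at most $10\,\tau\,2^{-n/p'}(2^{-n/p'}\|A\|+S)$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Put $\theta=1/r-1/p'>0$, so that $1/s-\alpha=\theta$, and let
$$ v_k=2^{k/r}e_{2^k}(A),\qquad T_l=\sum_{k\ge l}2^{k/p'}e_{2^k}(A). $$
By Lemma \ref{cond} we have $(v_k)_{k\ge0}\in l_s$. Since
$$ 2^{l\theta}\,T_l=\sum_{j\ge0}2^{-j\theta}\,v_{l+j}, $$
inequality \eqref{tri} shows that $(2^{l\theta}T_l)_{l\ge0}\in l_s$. For $n\ge2$,
Theorem \ref{key} gives
$$ n^{-\alpha}\,2^{n/p'}e_{2^{n+4}}(\aco(A))\le
10\,\tau\big(n^{-\alpha}\,2^{-n/p'}\|A\|+n^{-\alpha}\,T_{l(n)}\big). $$
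The first term on the right decays geometrically. For the second, observe that
$l(n)=l$ holds precisely for the $2^{l+1}$ integers $n$ with
$2^{l+1}\le n<2^{l+2}$. Hence
$$ \big\|(n^{-\alpha}\,T_{l(n)})_{n\ge2}\big\|_s\sim
\big\|(2^{l/s-l\alpha}\,T_l)_{l\ge0}\big\|_s
=\big\|(2^{l\theta}\,T_l)_{l\ge0}\big\|_s<\infty . $$
Shifting the index by four changes the weights only by bounded factors, so Lemma
\ref{cond} yields $(e_n(\aco(A)))_n\in l_{p',s,\alpha}$.

To prove optimality, let $\beta<\alpha$ and $d=(\alpha-\beta)/2$. Take the set $A$
of Lemma \ref{lower} with $\sigma_j=(\log(j+1))^{-1/r-d}$. Then
$e_n(A)\preccurlyeq n^{-1/r-d}$, so $A$ is precompact and
$(e_n(A))_n\in l_{r,s}$. On the other hand,
$$ n^{-\beta}\,2^{n/p'}e_{2^n}(\aco(A))\succcurlyeq
n^{-\beta+1/p'-1/r-d}=n^{d-1/s}. $$
This sequence is not in $l_s$, and Lemma \ref{cond} shows that
$(e_n(\aco(A)))_n\notin l_{p',s,\beta}$.
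\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
For all $n\ge0$ we have
\begin{equation}\label{full}
2^{n/p'}e_{2^n}(\aco(A))\le40\,\tau\Big(\|A\|+\sum_{k=0}^n2^{k/p'}e_{2^k}(A)\Big).
\end{equation}
Indeed, since $p'\ge2$, this follows for $n\ge6$ from Theorem \ref{key} with $n-4$
in place of $n$, and for $n\le5$ from $e_{2^n}(\aco(A))\le\|A\|$.

The weights $w_k=(k+1)^{-\alpha}2^{k/r}$ satisfy
$w_n\le(j+1)^{|\alpha|}\,2^{j/r}\,w_{n-j}$ for $0\le j\le n$. Put
$v_k=w_k\,e_{2^k}(A)$ for $0\le k\le\log N$, and $v_k=0$ for all other integers
$k$. As $\|A\|=c_A\,e_1(A)$ and $c_A\ge1$, inequality \eqref{full} gives
$$ w_n\,e_{2^n}(\aco(A))\le
80\,\tau\,c_A\sum_{j\ge0}(j+1)^{|\alpha|}\,2^{-j(1/p'-1/r)}\,v_{n-j} $$
for $0\le n\le\log N$. The coefficients decay geometrically because $r>p'$. By
\eqref{tri},
$$ \big\|\big(w_n\,e_{2^n}(\aco(A))\big)_{0\le n\le\log N}\big\|_s
\le c(p,r,s,\alpha)\,\tau\,c_A\,\|v\|_s . $$
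Lemma \ref{cond}, applied to the two sequences of entropy numbers cut off after
the $N$-th term, turns this into the asserted inequality. The last statement of
the theorem follows by letting $N\to\infty$ and using $A\subset\aco(A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
Put $b_k=2^{k/p'}e_{2^k}(A)$. In case (i) we have $b\in l_s$ by Lemma \ref{cond}.
Furthermore $\sum_{k=0}^nb_k\le(n+1)^\beta\|b\|_s$, by H\"older's inequality if
$s>1$ and by $\|b\|_1\le\|b\|_s$ if $s\le1$. Now apply \eqref{full} and Lemma
\ref{cond}.

In case (ii) we have $b_k\preccurlyeq(k+1)^{-\gamma}$. Thus $\sum_{k=l(n)}^nb_k$ is
at most a constant multiple of $n^{1-\gamma}$, $\log n$ or $(\log n)^{1-\gamma}$,
according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. Theorem \ref{key} gives the
claim at the indices $2^{n+4}$, $n\ge2$, and monotonicity of the entropy numbers
extends it to all indices.
\end{proof}

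\end{document}
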